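\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Convolution algebras and the inclusions between finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-empty finite subsets of a connected complex $X$ form a contractible space, filtered by the subspaces $\exp_nX$ of subsets with at most $n$ points. We study how far one has to move in this filtration before the inclusion of a given stage becomes trivial, and whether this can be bounded independently of $X$. We prove that $\exp_nX\to\exp_{n+2}X$ is always zero on reduced rational homology. We also prove that $X\to\exp_NX$ is zero on mod $p$ homology in degree $q>0$ as soon as $N\ge\min(p,2v_p(q)+3)$, and that this bound is optimal for every prime $p$ and every even $q$. It follows that there are no $n\le N$ for which $\exp_nX\to\exp_NX$ is null-homotopic for all connected finite complexes.
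\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected CW complex, and let $\exp_nX$ be the space of its non-empty subsets with at most $n$ elements, topologized as a quotient of $X^n$. These spaces go back to Borsuk and Ulam \cite{BU31}, and they are called the \emph{finite subset spaces} of $X$. They come with inclusions
\[
\iota_{n,N}:\exp_nX\longrightarrow\exp_NX\ ,\qquad 1\le n\le N\ .
\]
Their union, the Ran space, is contractible because the union of subsets is an idempotent operation, see \cite[Sect.~3.4.1]{BD04}. By compactness, if $X$ is finite then $\iota_{n,N}$ is null-homotopic for $N$ large enough. The problem we consider is how large $N$ has to be, and in particular whether it can be chosen independently of $X$.

\medskip

For homotopy groups the answer is positive: Handel \cite{Han00} showed that $\iota_{n,2n+1}$ is zero on all of them, and Lazovskis \cite{Laz26} gave explicit contractions of loops for $\iota_{n,n+2}$. For the maps themselves, the available results depend on $X$. Kallel and Sjerve \cite{KS09} proved that $\iota_{1,3}$ is null-homotopic for cogroups, and that its based analogue is essential for the torus. F\'elix and Tanr\'e \cite{FT10} obtained further triviality results, for suspensions and in terms of the Lusternik--Schnirelmann category. In homology, the connectivity theorems of Tuffley \cite{Tuf04} and Mostovoy--Sadykov \cite{MS12} imply that $\iota_{n,N}$ is zero in degree $q>0$ once $N\ge q+2$. To our knowledge, it has remained open whether a bound depending only on $n$ exists, either in homology or up to homotopy.

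\medskip

Our first main result answers this for rational homology: the map $\iota_{n,n+2}$ is zero in all positive degrees, for every $X$ and every $n$, and $n+2$ cannot be replaced by $n+1$. For spheres, this can be read off from the computations of Tuffley \cite{Tuf03} and Mostovoy \cite{Mos26}. In general it gives a formula for the Betti numbers of $\exp_nX$ in terms of those of its strata, which are unordered configuration spaces.

\medskip

Our second main result shows that torsion behaves differently. The inclusion $\iota_{1,N}$ of the singletons is zero on $H_q(X;\F_p)$ for every $X$ when
\begin{equation}\label{eq:threshold}
N\ \ge\ N(p,q)\coloneqq\min\big(p,\,2v_p(q)+3\big)\ ,
\end{equation}
where $v_p(q)$ is the $p$-adic valuation of $q>0$. For even $q$ this condition is also necessary, as the fundamental class of a complex projective space survives up to that point. Hence there is a uniform bound over each field, but there is none over the integers, and there is none for null-homotopies.

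\medskip

The paper is organized in the following way. In Section~\ref{sect:model} we regard the inclusion of the singletons as an idempotent in a convolution algebra. The universal solution up to homotopy of the idempotent equation gives a small chain model for the filtration by cardinality, which is Theorem~\ref{thm:model}. Section~\ref{sect:main} contains the two main results, Theorems~\ref{thm:rational} and~\ref{thm:modp}, and derives their consequences. It ends with Corollary~\ref{cor:no bound}, the negative answer to the problem up to homotopy.

\medskip

The proofs of the three theorems are gathered in Section~\ref{sect:proofs}. The upper bounds are mostly quantitative forms of the fact that derivations annihilate idempotents. The lower bound comes from an extension lemma for symmetric polynomials in characteristic $p$.

\medskip

In Appendix~\ref{appendix:torus} we work out the case of the torus by hand, because there our results disagree with one assertion of \cite{KS09}.

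\subsection*{Notations and conventions}

We fix a field $\kk$ of characteristic $p\ge0$, and homology has coefficients in $\kk$ unless others are specified. Gradings are homological and the Koszul sign rule is in force. Algebras are unital, and commutative means graded commutative. The normalized chain complex of a simplicial vector space $V$ is denoted by $\mathrm{N}(V)$.

\medskip

By a space we mean a simplicial set. Nothing is lost in this way, since $\exp_n$ is a homotopy functor which commutes with geometric realization, see \cite[Sect.~3]{MS12}.

\section{Finite subset spaces and convolution algebras}\label{sect:model}

We fix the notation for the two objects in the title of this section, and then relate them in Theorem~\ref{thm:model}.

\subsection{Finite subset spaces}

It will be convenient to allow the empty subset as well.

\begin{definition}
Let $X$ be a space. The $m$-simplices of $\exp_nX$ are the non-empty subsets of $X_m$ with at most $n$ elements, and the simplicial operators act by taking images. We put $\exp^+_nX\coloneqq\exp_nX\sqcup\{\emptyset\}$ for $n\ge0$.
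\end{definition}

Thus $\exp_1X=X$, and the spaces $\exp_nX$ and $\exp_n^+X$ have the same homology in positive degrees. Taking unions defines maps
\[
\exp^+_mX\times\exp^+_nX\longrightarrow\exp^+_{m+n}X\qquad\text{and}\qquad\exp_r(\exp_nX)\longrightarrow\exp_{rn}X\ .
\]
The first of these make
\[
R(X)\coloneqq\bigoplus_{n\ge0}H_*(\exp_n^+X)
\]
into a commutative algebra. Let $t\in H_0(\exp_1^+X)$ be the class of the empty set. Multiplication by $t$ is the map induced by the inclusions $\exp_n^+X\to\exp_{n+1}^+X$.

\subsection{Convolution algebras}\label{subsect:convolution}

Write $H\coloneqq H_*(X)$. The diagonal of $X$ and the K\"unneth isomorphism give $H$ a cocommutative coproduct $\Delta$. If $R$ is a commutative algebra with product $\mu$, the \emph{convolution algebra} $\hom(H,R)$ is the commutative algebra of graded linear maps, with product
\[
fg\coloneqq\mu(f\otimes g)\Delta\ ,
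\]
see e.g.\ \cite[Sect.~1.6]{LV12}. Its unit $1$ is the counit of $H$ followed by the unit of $R$, so it vanishes in positive degrees. We will use two kinds of derivations of this algebra.
\begin{enumerate}
\item A derivation $D$ of $R$ acts by postcomposition, $f\mapsto Df$.
\item Let $\theta:H\to H$ be multiplication by $j$ on $H_j$. It is a coderivation, so that $f\mapsto f'\coloneqq f\theta$ is a derivation of degree $0$. It commutes with all the derivations of the first kind.
\end{enumerate}

\begin{lemma}\label{lemma:idempotent}
Let $e\in\hom(H,R(X))$ be induced by $X\subset\exp_1^+X$. Then $e^2=te$.
\end{lemma}

\begin{proof}
The left-hand side is induced by the diagonal $X\to X\times X$ followed by the union map to $\exp_2^+X$. This composite sends $s$ to $\{s\}$, so it also induces the right-hand side.
\end{proof}

\subsection{The universal homotopy idempotent and a chain model}

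In this subsection we assume that $p\neq2$.

\begin{definition}
Let $K(H)$ be the free commutative algebra on the images of two injective linear maps $x,y:H\to K(H)$, of degrees $0$ and $1$ respectively. We equip it with the differential $\partial$ which is the derivation determined by the equations
\[
\partial x=0\qquad\text{and}\qquad\partial y=x^2-x
\]
in $\hom(H,K(H))$. We give the generators $x(h)$ weight $1$ and the generators $y(h)$ weight $2$, and denote by $F_nK(H)$ the subcomplex spanned by the monomials of weight at most $n$.
\end{definition}

\begin{theorem}\label{thm:model}
Let $N\ge2$, and suppose that $p=0$ or $p>N$. There is a zigzag of filtered chain maps inducing quasi-isomorphisms
\[
F_nK(H)\simeq\mathrm{N}(\kk[\exp_n^+X])
\]
for all $0\le n\le N$. For $n\geq 1$ and $h\in H$, it identifies the class of $x(h)$ with $(\iota_{1,n})_*h$.
\end{theorem}

We prove this in Section~\ref{subsect:proof model}.

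\begin{remark}
For an oriented closed manifold of even dimension, the associated graded of $K(H)$ is, up to Poincar\'e duality, the complex of F\'elix--Thomas \cite{FT00} and Knudsen \cite{Knu17} for unordered configuration spaces. The idea of deriving that complex from a commutative monoid, by means of a Koszul resolution and the Eilenberg--Zilber map, is due to Randal-Williams \cite{RW23}. Our proof is a filtered version of it.
\end{remark}

\section{Vanishing and non-vanishing of the inclusions}\label{sect:main}

We now state the two main results. Their consequences over $\Q$ are drawn in Section~\ref{subsect:betti}, and those over $\F_p$ and $\Z$ in Section~\ref{subsect:uniform}.

\subsection{Statement of the main theorems}

\begin{theorem}\label{thm:rational}
Let $X$ be a space and let $n,q\ge1$. Suppose that $p=0$, or that $p>\max(n+2,q)$. Then
\[
(\iota_{n,n+2})_*:H_q(\exp_nX)\longrightarrow H_q(\exp_{n+2}X)
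\]
is the zero map.
\end{theorem}

The number $n+2$ is optimal for every $n$, since the top class of $\exp_nS^2$ has infinite order in $H_{2n}(\exp_{n+1}S^2;\Z)$ by \cite[Thm.~2]{Tuf03}.

\begin{theorem}\label{thm:modp}
Let $p$ be a prime, let $q\ge1$, and let $N(p,q)$ be as in \eqref{eq:threshold}.
\begin{enumerate}
\item\label{pt:upper} If $N\ge N(p,q)$, then $(\iota_{1,N})_*:H_q(X;\F_p)\to H_q(\exp_NX;\F_p)$ is zero for every space $X$.
\item\label{pt:lower} If $q=2m$ and $1\le N<N(p,q)$, then the fundamental class of $\CP^m$ has non-zero image in $H_q(\exp_N\CP^m;\F_p)$.
\end{enumerate}
\end{theorem}

The proofs are given in Sections~\ref{subsect:proof rational} and~\ref{subsect:proof modp}.

\subsection{Rational Betti numbers}\label{subsect:betti}

Completing the square in the equation defining $K(H)$, we put
\begin{equation}\label{eq:sigma}
\sigma\coloneqq2x-1\quad\text{and}\quad\eta\coloneqq4y\ ,\qquad\text{so that}\qquad\partial\sigma=0\quad\text{and}\quad\partial\eta=\sigma^2-1\ .
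\end{equation}
The images of $\sigma$ and $\eta$ again generate $K(H)$ freely, and giving them weights $1$ and $2$ defines the same filtration.

\medskip

Let $\kk=\Q$, and let $X$ be connected with homology of finite type. Denote by $Q_1(z)$ the reduced Poincar\'e series of $X$, and for $j\ge2$ by $Q_j(z)$ that of $\exp_jX/\exp_{j-1}X$.

\begin{corollary}\label{cor:betti}
The reduced Poincar\'e series of $\exp_nX$ is
\[
\sum_{j=1}^n(-z)^{\lfloor(n-j)/2\rfloor}\,Q_j(z)\ .
\]
\end{corollary}

\begin{proof}
Let $L_n$ be the span of the monomials in the generators $\sigma(h)$ and $\eta(h)$ whose weight is at most $n$ and congruent to $n$ modulo $2$. By \eqref{eq:sigma} it is a subcomplex, and
\[
F_nK(H)=L_n\oplus L_{n-1}\ ,\qquad L_n/L_{n-2}\cong F_nK(H)/F_{n-1}K(H)\ .
\]
The inclusion $L_{n-2}\to L_n$ is a direct summand of $F_{n-2}K(H)\to F_nK(H)$. By Theorems~\ref{thm:model} and~\ref{thm:rational}, it is therefore zero on homology in positive degrees and injective in degree $0$. Let $\ell_n(z)$ be the Poincar\'e series of $H_{>0}(L_n)$. The long exact sequence of the pair $(L_n,L_{n-2})$ gives $Q_n=\ell_n+z\ell_{n-2}$ for $n\ge1$, where $\ell_0=\ell_{-1}=0$. Solving this recursion for $\ell_n+\ell_{n-1}$ yields the formula.
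\end{proof}

\begin{remark}
Let $X$ be an oriented closed manifold of even dimension $d$, and let $P_j(z)$ be the Poincar\'e polynomial of the space of unordered configurations of $j$ points in $X$. Poincar\'e duality gives $Q_j(z)=z^{jd}P_j(1/z)$ for $j\ge2$. For the torus, one has $P_2=1+2z+z^2$ and $P_3=1+2z+3z^2+4z^3+2z^4$, see \cite{Sch16}. The corollary then gives $z^2+5z^3+4z^4+2z^5+z^6$ for $n=3$, in agreement with \cite[Thm.~5]{Tuf03}.
\end{remark}

\subsection{Uniform bounds exist over fields, but not up to homotopy}\label{subsect:uniform}

Since Theorem~\ref{thm:modp} holds for all spaces, we can apply it to the finite subset spaces themselves.

\begin{corollary}\label{cor:modp}
Let $p$ be a prime.
\begin{enumerate}
\item For every space $X$ and all $n,q\ge1$, the map $\iota_{n,N}$ is zero on $H_q(-;\F_p)$ when $N\ge n\,N(p,q)$. In particular, $\iota_{n,pn}$ is zero on mod $p$ homology in all positive degrees.
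\item The map $\iota_{1,N}$ is zero on reduced mod $p$ homology for every connected finite complex if, and only if, $N\ge p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $r=N(p,q)$. The map $\iota_{n,rn}$ is the inclusion of the singletons $\exp_nX\to\exp_r(\exp_nX)$ followed by the union map, so the first statement follows from Theorem~\ref{thm:modp}(\ref{pt:upper}). It implies one half of the second. For the other half, let $N<p$ and put $m=p^{\lfloor(N-1)/2\rfloor}$. Then $N<N(p,2m)$, and Theorem~\ref{thm:modp}(\ref{pt:lower}) applies.
\end{proof}

We can now answer the question of the introduction.

\begin{corollary}\label{cor:no bound}
Let $1\le n\le N$, let $p>N$ be a prime, and let $m=p^{\lfloor(N-1)/2\rfloor}$. Then the inclusion
\[
\exp_n\CP^m\longrightarrow\exp_N\CP^m
\]
is non-zero on $H_{2m}(-;\Z)$. In particular, it is not null-homotopic, and neither is any of its suspensions.
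\end{corollary}

\begin{proof}
We have $\iota_{1,N}=\iota_{n,N}\iota_{1,n}$. The image of the integral fundamental class under $\iota_{1,N}$ is non-zero, because its reduction modulo $p$ is non-zero by Theorem~\ref{thm:modp}(\ref{pt:lower}).
\end{proof}

\begin{remark}
For $N\ge3$, the classes used in this proof are torsion by Theorem~\ref{thm:rational}, so they do not decide whether there is a uniform bound for rational null-homotopies. We also make no claim that the mod $p$ bounds are optimal when $q$ is odd or when $n\ge2$.
\end{remark}

\section{Proof of Theorems \ref{thm:model}, \ref{thm:rational} and \ref{thm:modp}}\label{sect:proofs}

We take the three theorems in the order in which they were stated.

\subsection{Proof of Theorem \ref{thm:model}}\label{subsect:proof model}

We start with discrete spaces. For a set $S$, let
\[
P(S)\coloneqq\kk[x_s\mid s\in S]\otimes\Lambda(y_s\mid s\in S)\ ,\qquad\partial y_s=x_s^2-x_s\ ,
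\]
where $x_s$ has degree $0$ and weight $1$, and $y_s$ has degree $1$ and weight $2$. This filtered algebra is functorial in $S$. Sending $x_s$ to $\{s\}$ and $y_s$ to $0$ defines a natural morphism to the algebra spanned by the finite subsets of $S$ under union.

\begin{lemma}\label{lemma:koszul}
For all $n\ge0$, the resulting map $F_nP(S)\to\kk[\exp_n^+S]$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By passing to filtered colimits we may assume that $S$ is finite. Filter the algebra of subsets by cardinality. Its associated graded is $\kk[x_s]/(x_s^2)$, while that of $P(S)$ is the Koszul complex of the regular sequence $(x_s^2)_{s\in S}$. Hence the map is a quasi-isomorphism on each graded piece, and we conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Apply $P$ to $X$ in each simplicial degree, normalize in the simplicial direction, and let $T$ be the total complex. The shuffle product makes $T$ into a filtered commutative differential graded algebra, whose differential we denote by $d$. By Lemma~\ref{lemma:koszul}, the map $F_nT\to\mathrm{N}(\kk[\exp_n^+X])$ is a quasi-isomorphism for all $n$. Writing $V\coloneqq\kk[X]$ and $\Sigma$ for the shift of degrees, we have
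\[
F_nT=\bigoplus_{a+2b\le n}\Sigma^b\,\mathrm{N}(S^aV\otimes\Lambda^bV)
\]
as graded vector spaces, where $b$ counts the factors $y_s$.

\medskip

We construct a morphism $\varphi:K(H)\to T$. Choose a linear map $c:H\to\mathrm{N}(V)$ sending each class to a cycle representing it. We regard $c$ as a map to the summand $(a,b)=(1,0)$ of $T$, and $\Sigma c$ as a map to the summand $(0,1)$. Then
\[
dc=0\qquad\text{and}\qquad d(\Sigma c)=\sq\circ\,c-c\ ,
\]
where $\sq:V\to S^2V$ is the linear map $x_s\mapsto x_s^2$. It is the composite of the diagonal $V\to\kk[X\times X]=V\otimes V$ with the product. The K\"unneth isomorphism defining $\Delta$ is induced by the shuffle map, so for every $h\in H$ the cycles $\sq(c(h))$ and $c^2(h)$ are homologous in $\mathrm{N}(S^2V)$. Here $c^2$ is the square in $\hom(H,T)$. Hence we can choose a linear map $w:H\to\mathrm{N}(S^2V)$ of degree $1$ with $dw=c^2-\sq\circ\,c$. Since $d(\Sigma c+w)=c^2-c$, the formulas
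\[
\varphi x\coloneqq c\qquad\text{and}\qquad\varphi y\coloneqq\Sigma c+w
\]
define a morphism of filtered differential graded algebras.

\medskip

It remains to show that $\varphi$ is a quasi-isomorphism on $F_n$ for $n\le N$. Filter both $F_nK(H)$ and $F_nT$ increasingly by the number $b$ of factors $y$. These filtrations are finite and $\varphi$ preserves them. On the associated graded, the differential of the source vanishes, that of the target is the simplicial one, and the term $w$ disappears. What remains of $\varphi$ is the sum over $a+2b\le n$ of maps
\[
S^aH\otimes S^b(\Sigma H)\longrightarrow\Sigma^b\,\mathrm{N}(S^aV\otimes\Lambda^bV)\ .
\]
Up to the shift, each of them is obtained from the composite
\[
H^{\otimes(a+b)}\xrightarrow{\ c^{\otimes(a+b)}\ }\mathrm{N}(V)^{\otimes(a+b)}\xrightarrow{\ \text{shuffle}\ }\mathrm{N}\big(V^{\otimes(a+b)}\big)
\]
by taking coinvariants under $\Sy_a\times\Sy_b$, twisted by the sign of $\Sy_b$. This composite is an equivariant quasi-isomorphism by the Eilenberg--Zilber theorem. Taking coinvariants is exact because $a!\,b!$ is invertible in $\kk$. Thus $\varphi$ is a quasi-isomorphism on $F_n$. The last assertion of the theorem holds because $\varphi x=c$.
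\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}\label{subsect:proof rational}

If the equation $\sigma^2=1$ held strictly, then differentiating it and multiplying by $\sigma$ would give $\sigma'=0$. We carry out this argument up to homotopy, keeping track of the weights.

\medskip

For $h\in H_j$, give both $x(h)$ and $y(h)$ \emph{internal degree} $j$. This defines a grading of $K(H)$ which is compatible with the filtration and preserved by $\partial$. Let $\Theta$ be the derivation which is multiplication by $j$ in internal degree $j$. In the notation of Section~\ref{subsect:convolution} and of \eqref{eq:sigma}, it is determined by $\Theta\sigma=\sigma'$ and $\Theta\eta=\eta'$.

\begin{lemma}\label{lemma:homotopy}
Let $p\ne2$, and let $D$ be the derivation of $K(H)$ of degree $1$ determined by
\[
D\sigma\coloneqq\tfrac12\,\sigma\eta'-\sigma'\eta\qquad\text{and}\qquad D\eta\coloneqq-\eta\eta'\ .
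\]
Then $D(F_nK(H))\subseteq F_{n+2}K(H)$ for all $n$, and $\partial D+D\partial=\Theta$.
\end{lemma}

\begin{proof}
The maps $D\sigma$ and $D\eta$ take values in $F_3K(H)$ and $F_4K(H)$ respectively, which proves the first claim. Both sides of the second are derivations, so it is enough to compare them on $\sigma$ and $\eta$. We have $\partial\sigma'=0$ and $\partial\eta'=(\sigma^2-1)'=2\sigma\sigma'$. Therefore,
\[
(\partial D+D\partial)\sigma=\sigma^2\sigma'-\sigma'(\sigma^2-1)=\sigma'\ .
\]
Since $\eta$ has odd degree, we also find
\begin{align*}
\partial D\eta&=-(\sigma^2-1)\eta'+2\sigma\sigma'\eta\ ,\\
D\partial\eta&=2\sigma\,D\sigma=\sigma^2\eta'-2\sigma\sigma'\eta\ ,
\end{align*}
and the sum of these two expressions is $\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Theorem~\ref{thm:model} with $N=n+2$, we have to show that a cycle $\zeta\in F_nK(H)$ of degree $q$ is a boundary in $F_{n+2}K(H)$. We may assume that $\zeta$ is homogeneous of some internal degree $j$, and then $0\le j\le q$. The part of internal degree $0$ of $F_nK(H)$ is $F_nP(\pi_0X)$, which has no homology in positive degrees by Lemma~\ref{lemma:koszul}. If $j>0$, then $j$ is invertible in $\kk$, and Lemma~\ref{lemma:homotopy} gives $\zeta=\partial(j^{-1}D\zeta)$ with $D\zeta\in F_{n+2}K(H)$.
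\end{proof}

\subsection{Proof of Theorem \ref{thm:modp}}\label{subsect:proof modp}

Here $\kk=\F_p$. Differentiating no longer detects the degrees divisible by $p$, and the following lemma measures the cost of reaching them.

\begin{lemma}\label{lemma:series}
Let $p$ be odd, let $B$ be an ungraded commutative $\F_p$-algebra, and let $f(z)=\sum_jf_jz^j\in B[[z]]$ be a power series whose square is a constant $\beta\in B$. Then $\beta^{v_p(q)+1}f_q=0$ for all $q\ge1$.
\end{lemma}

\begin{proof}
We argue by induction on $v_p(q)$, for all $B$ and $f$ at once. Differentiating $f^2=\beta$ and multiplying by $f/2$, we get $\beta\,df/dz=0$. Thus $\beta f_j=0$ whenever $p\nmid j$, which settles the case $v_p(q)=0$. It also shows that the image of $f$ over the ring $B/\operatorname{Ann}(\beta)$ has the form $g(z^p)$, where $g(z)^2=\beta$. If $p\mid q$, the induction hypothesis applied to the coefficient of $z^{q/p}$ in $g$ gives $\beta^{v_p(q)}f_q\in\operatorname{Ann}(\beta)$.
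\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}(\ref{pt:upper})]
It is enough to treat $N=p$ for all primes, and $N=2v_p(q)+3$ for odd primes.

\medskip

For $N=p$ we use the known argument by which the Frobenius annihilates the higher homotopy groups of a simplicial commutative $\F_p$-algebra, see \cite[Sect.~11]{BS17}. Consider the simplicial vector spaces $V=\F_p[X]$ and $W=\F_p[\exp_pX]$, pointed at $0$. The union of singletons extends to a multilinear map $V^{\times p}\to W$, which factors through a pointed map $\mu:V^{\wedge p}\to W$. For $v=\sum a_s\{s\}$, computing in the commutative algebra of finite subsets gives
\[
\mu(v,\ldots,v)=v^p=\sum a_s^p\{s\}=\iota_{1,p}(v)\ .
\]
A class in $H_q(X)=\pi_qV$ is represented by a pointed map $\alpha:S^q\to V$. By this formula, $\iota_{1,p}\alpha$ is the composite of $\mu\alpha^{\wedge p}$ with the diagonal $S^q\to(S^q)^{\wedge p}$. The realization of the latter is null-homotopic, since $q<pq$.

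\medskip

Now let $p$ be odd. Let $B$ be the degree $0$ part of $\hom(H,R(X))$, and put $f\coloneqq2e-t\cdot1\in B$. Lemma~\ref{lemma:idempotent} gives $f^2=t^2\cdot1$. Let $f_j\in B$ agree with $f$ on $H_j$ and vanish in the other degrees. Then $\sum_{i+j=r}f_if_j$ agrees with $f^2$ on $H_r$ and vanishes in the other degrees. Since $1$ is supported on $H_0$, the square of $\sum_jf_jz^j$ is the constant $t^2\cdot1$. By Lemma~\ref{lemma:series} we have $t^{2v_p(q)+2}f_q=0$. On $H_q$ the map $f_q$ is $2e$, and $t^{2v_p(q)+2}e$ is the map induced by $\iota_{1,2v_p(q)+3}$.
\end{proof}

For the lower bound we will construct cocycles on $F_NK(H)$ out of the following data.

\begin{definition}
A \emph{tower of length $N$} is a sequence of symmetric polynomials $s_a\in\F_p[u_1,\ldots,u_a]$, for $1\le a\le N$, such that
\[
s_{a+1}(u_1,u_1,u_2,\ldots,u_a)=s_a(u_1,u_2,\ldots,u_a)
\]
for all $1\le a<N$.
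\end{definition}

\begin{lemma}\label{lemma:extension}
Let $a\ge2$ and $p>a+1$. A tower $(s_1,\ldots,s_a)$ such that $\partial s_{a-1}/\partial u_1=0$ extends to a tower of length $a+1$.
\end{lemma}

\begin{proof}
Let $A\coloneqq\F_p[u_1,\ldots,u_{a+1}]$. For $i<j$, put $\ell_{ij}\coloneqq u_i-u_j$, and let $g_{ij}\in A/(\ell_{ij})$ be the class of $s_a(u_1,\ldots,\widehat{u_j},\ldots,u_{a+1})$. Consider the inclusion of rings
\[
B\coloneqq A\Big/\Big(\prod_{i<j}\ell_{ij}\Big)\ \subseteq\ \widetilde{B}\coloneqq\prod_{i<j}A/(\ell_{ij})\ .
\]
Since $s_a$ is symmetric, the element $g=(g_{ij})\in\widetilde B$ is invariant under $\Sy_{a+1}$. It is enough to show that $g\in B$. Indeed, the average over $\Sy_{a+1}$ of a lift of $g$ to $A$ is then a symmetric lift, which we can take as $s_{a+1}$.

\medskip

We first show that for every prime ideal $\mathfrak p\subset A$ of height at most $2$, there is a polynomial which reduces to $g_{ij}$ for all the pairs with $\ell_{ij}\in\mathfrak p$. These linear forms span a space of dimension at most $2$. Hence, after renumbering the variables, they all belong to $\{\ell_{12},\ell_{34}\}$ or they all belong to $\{\ell_{12},\ell_{13},\ell_{23}\}$.

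\medskip

In the first case, $g_{12}$ and $g_{34}$ both reduce to $s_{a-1}(u_1,u_3,u_5,\ldots,u_{a+1})$ modulo $(\ell_{12},\ell_{34})$, so they have a common lift to $A$.

\medskip

In the second case, write $\mathbf{w}=(u_4,\ldots,u_{a+1})$ and $\mathfrak a=(\ell_{12},\ell_{13})$. Differentiate the identity $s_a(u,u,\mathbf{w})=s_{a-1}(u,\mathbf{w})$ with respect to $u$. As $s_a$ is symmetric and $p$ is odd, the hypothesis implies that the partial derivatives of $s_a$ in its first two arguments vanish at $(u,u,\mathbf{w})$. Expanding to first order, we obtain
\[
s_a(u_i,u_j,\mathbf{w})\equiv s_{a-1}(u_1,\mathbf{w})\pmod{\mathfrak a^2}\qquad\text{for }i,j\in\{1,2,3\}\ .
\]
Thus each of $g_{12}$, $g_{13}$ and $g_{23}$ differs from $s_{a-1}(u_1,\mathbf{w})$ by an element in the image of $\mathfrak a^2$. The image of $\mathfrak a^2$ in $A/(\ell_{12})$ is generated by $\ell_{13}\ell_{23}$, which vanishes modulo $\ell_{13}$ and modulo $\ell_{23}$, and similarly for the other two forms. So there is a common lift of the form
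\[
s_{a-1}(u_1,\mathbf{w})+r_{12}\,\ell_{13}\ell_{23}+r_{13}\,\ell_{12}\ell_{23}+r_{23}\,\ell_{12}\ell_{13}\ ,\qquad r_{ij}\in A\ .
\]

\medskip

It follows that the cyclic $A$-module $M\coloneqq(B+Bg)/B$ vanishes after localization at any prime of height at most $2$. Since $A$ is Cohen--Macaulay, this implies $\Ext^i_A(M,A)=0$ for $i\le2$, see \cite[Sect.~1.2 and 2.1]{BH93}. The resolution $0\to A\to A\to B\to0$ then gives $\Ext^1_A(M,B)=0$. Hence the extension $0\to B\to B+Bg\to M\to0$ splits, and $M$ embeds in $\widetilde B$. All the associated primes of $\widetilde B$ have height $1$, so $M$ has no associated primes. Therefore $M=0$ and $g\in B$.
\end{proof}

\begin{lemma}\label{lemma:tower}
Let $p$ be odd, let $m\ge1$, and let $N=\min(p-1,\,2v_p(m)+2)$. There is a tower of length $N$ with $s_1=u_1^m$.
\end{lemma}

\begin{proof}
Write $m=p^vr$ with $v=v_p(m)$, and start from the tower $\big(u_1^r,\,(u_1^r+u_2^r)/2\big)$ of length $2$. Given a tower of even length $a$, raising all of its entries to the $p$th power produces a tower all of whose entries have vanishing partial derivatives. If $a+2<p$, we can apply Lemma~\ref{lemma:extension} to it twice, using the entry of index $a-1$ the first time and the entry of index $a$ the second time. Otherwise $a=p-1$, and we keep the length unchanged. Repeating this procedure $v$ times gives the desired tower.
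\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modp}(\ref{pt:lower})]
If $p=2$, then $N=1$ and there is nothing to prove. Let $p$ be odd. It is enough to treat the largest value of $N$, which is
\[
N=N(p,2m)-1=\min(p-1,\,2v_p(m)+2)\ ,
\]
and by naturality we may replace $\CP^m$ by $\CP^\infty$. The coalgebra $H=H_*(\CP^\infty)$ has the basis $h_j=[\CP^j]$, with $\Delta h_j=\sum_ih_i\otimes h_{j-i}$. Writing $x_j=x(h_j)$ and $y_j=y(h_j)$, we have
\[
K(H)=\F_p[x_0,x_1,\ldots]\otimes\Lambda(y_0,y_1,\ldots)\ ,\qquad\partial y_j=\sum_{i=0}^jx_ix_{j-i}-x_j\ .
\]
As $2\le N<p$, Theorem~\ref{thm:model} reduces us to showing that $x_m$ is not a boundary in $F_NK(H)$.

\medskip

Take a tower $(s_1,\ldots,s_N)$ as in Lemma~\ref{lemma:tower}. Define a linear form $\lambda$ on $F_NK(H)$ which vanishes on $1$ and on all the monomials involving some $y_j$, and such that
\[
\lambda(x_{j_1}\cdots x_{j_a})\coloneqq\text{the coefficient of }u_1^{j_1}\cdots u_a^{j_a}\text{ in }s_a
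\]
for $1\le a\le N$. This is well defined because $s_a$ is symmetric. The form $\lambda\partial$ vanishes on every monomial, except possibly on those with exactly one factor $y_j$. Such a monomial can be written as $y_{j_1}x_{j_2}\cdots x_{j_a}$ with $a+1\le N$, and the value of $\lambda\partial$ on it is the coefficient of $u_1^{j_1}\cdots u_a^{j_a}$ in
\[
s_{a+1}(u_1,u_1,u_2,\ldots,u_a)-s_a(u_1,\ldots,u_a)=0\ .
\]
Thus $\lambda$ vanishes on all boundaries, whereas $\lambda(x_m)=1$.
\end{proof}

\appendix

\section{The example of the torus}\label{appendix:torus}

Let $X=S^1\times S^1$. In the arXiv version of \cite{KS09}, Theorem~1.2 asserts that both the based map $s\mapsto\{s,s_0\}$ and the inclusion $\iota_{1,3}$ are non-trivial in homology. Since $H_1(\exp_3X;\Z)=0$ and $H_2(\exp_3X;\Z)\cong\Z$ by \cite[Thm.~5]{Tuf03}, the assertion about $\iota_{1,3}$ is incompatible with Theorem~\ref{thm:rational}. We check here, without using our chain model, that $\iota_{1,3}$ is zero on reduced integral homology.

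\medskip

Choose a basis $1,a,b,\omega$ of $H_*(X;\Z)$, with $a$ and $b$ primitive of degree $1$ and
\[
\Delta\omega=\omega\otimes1+1\otimes\omega+a\otimes b-b\otimes a\ .
\]
For $r\le3$, write $\langle c_1,\ldots,c_r\rangle\in H_*(\exp_3X;\Z)$ for the image of $c_1\times\cdots\times c_r$ under the map $X^r\to\exp_3X$. This symbol is graded symmetric, and it does not change when one of its entries is replaced by its coproduct, as long as there are at most three entries.

\medskip

Applying the coproduct to the second entry of $\langle\omega,1\rangle$, and then to the first one instead, we get
\[
\langle\omega,1\rangle=\langle\omega,1,1\rangle\qquad\text{and}\qquad\langle\omega,1\rangle=2\langle\omega,1,1\rangle+2\langle a,b,1\rangle\ .
\]
Hence $\langle\omega,1\rangle=-2\langle a,b,1\rangle$. Applying the coproduct to $a$ gives $\langle a,b\rangle=2\langle a,b,1\rangle$. Therefore,
\[
(\iota_{1,3})_*\omega=\langle\omega\rangle=2\langle\omega,1\rangle+2\langle a,b\rangle=0\ .
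\]
The based map sends $\omega$ to $\langle\omega,1\rangle$, so this computation does not affect the assertion of \cite{KS09} about it.

\end{document}
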